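\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\d}{{\mathrm d}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb Z)}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Maximal families of hypergeometric modular equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper and Zudilin found forty-two equal functions built from hypergeometric and Ap\'ery-like series with rational arguments. We give fifty-two, prove that there cannot be more, and show that every identity of this kind belongs to one of nine lists. We also find the exact maximum when the arguments lie on a curve of genus at most $g$, for every $g$.
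\end{abstract}

\maketitle

\section{Introduction and statement of results}

Ramanujan's series for $1/\pi$ \cite{ram}, such as
$$
\sum_{n=0}^\infty\binom{4n}{2n}\binom{2n}{n}^2\frac{1103+26390n}{396^{4n}}=\frac{9801}{2\sqrt2\,\pi},
$$
come from the functions ${}_3F_2(\frac12,s,1-s;1,1;x)$ with $s\in\{\frac16,\frac14,\frac13,\frac12\}$. One such series can often be turned into another by differentiating a transformation formula
\begin{equation}\label{trans}
\Phi(x(p))=r(p)\,\Psi(y(p)),
\end{equation}
where $\Phi$ and $\Psi$ are among these functions and $x,y,r$ are algebraic.

Cooper and Zudilin \cite{CZ} set out to organize these formulas. They admitted nine more series, including the generating functions of the Ap\'ery and Domb numbers. Their main theorem says that forty-two expressions $r(p)\Phi(x(p))$ with rational arguments $x(p)$ are equal. They also gave a list of thirteen equal functions, and a list of twenty-three for the square roots. It is natural to ask whether these lists can be lengthened, and what other lists exist.

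The subject goes back to Goursat; see \cite{vid} for a modern account. The work closest to ours, apart from \cite{CZ}, is that of Maier \cite{maier}, who computed the rationally parametrized modular equations attached to the curves $X_0(N)$ of genus zero. Formulas for Ap\'ery-like series are in \cite{CC,ChZ}, and formulas whose arguments involve square roots are in \cite{CGY}. Recently Campbell, Cooper and Ye \cite[Section 9]{CCY} gave transformations that link a level $\ell$ to the levels $4\ell$ and $9\ell$.

Our goal is a complete answer for the thirteen series of \cite{CZ}. We prove the following.
\begin{itemize}
\item There are fifty-two equal functions with rational arguments, and this is the maximum. The list involves cube roots of unity. That cannot be avoided: with real coefficients the maximum is forty-two.
\item Every identity \eqref{trans} with rational arguments is, after a change of parameter, part of one of nine explicit lists.
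\item If the arguments lie on a curve of genus at most $g$, the maximum is given by an explicit formula. It is $52$ for $g=0$ and $138$ for $g=1$, and it grows like $g^{1/3+o(1)}$.
\end{itemize}
For example, the generating function $G_{6a}$ of the Ap\'ery numbers appears four times among the fifty-two, and two of these entries give
\begin{multline*}
\frac1{1+p^3}\,G_{6a}\biggl(\frac{p^3(1-8p^3)}{1+p^3}\biggr)\\
=\frac1{(1+p)^3(1+2p+4p^2)}\,G_{6a}\biggl(\frac{p(1-p+p^2)(1-2p)^3}{(1+p)^3(1+2p+4p^2)}\biggr).
\end{multline*}
We claim no novelty for such two-term identities taken singly. The long lists come from combining identities of \cite{CZ} with known modular equations. The main contribution is the proof that the lists are complete and the bounds are exact.

Section~\ref{s2} fixes the notation, and Sections~\ref{s3}--\ref{s5} state the results. The explicit identities are proved in Section~\ref{s6}. Section~\ref{s7} explains their modular origin and reduces the counting problem to one about trees. That problem is solved for genus zero in Section~\ref{s8} and for all genera in Section~\ref{s9}. Section~\ref{s10} treats the square roots.

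\section{Definitions and background information}\label{s2}

We keep the notation of \cite{CZ}. For $\ell=1,2,3,4$ let $(s,C)=(\frac16,432)$, $(\frac14,64)$, $(\frac13,27)$, $(\frac12,16)$, respectively, and put
$$
f_\ell(x)={}_2F_1(s,1-s;1;Cx),\qquad F_\ell(x)={}_3F_2(\tfrac12,s,1-s;1,1;4Cx).
$$
Given $(\alpha,\beta,\gamma)$, define $t(n)$ and $T(n)$ by $t(0)=T(0)=1$ and, for $n\ge0$,
\begin{align*}
(n+1)^2t(n+1)&=(\alpha n^2+\alpha n+\beta)t(n)+\gamma n^2t(n-1),\\
(n+1)^3T(n+1)&=-(2n+1)(\alpha n^2+\alpha n+\alpha-2\beta)T(n)-(\alpha^2+4\gamma)n^3T(n-1).
\end{align*}
Let
$$
f(x)=\sum_{n\ge0}t(n)x^n,\quad F(x)=\sum_{n\ge0}\binom{2n}nt(n)x^n,\quad G(x)=\sum_{n\ge0}T(n)x^n.
$$
The subscripts $5$, $6a$, $6b$, $6c$ on $f,F,G$ indicate the parameters $(11,3,1)$, $(-17,-6,-72)$, $(10,3,-9)$, $(7,2,8)$. We have \cite[Section 2]{CZ}
\begin{equation}\label{clausen}
f(x)^2=\frac1{1+\gamma x^2}\,F\biggl(\frac{x(1-\alpha x-\gamma x^2)}{(1+\gamma x^2)^2}\biggr),
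\end{equation}
and this also holds for $f_\ell$ and $F_\ell$ with $\alpha=C$, $\gamma=0$. Let $H(x)=\sum_n\sum_j\binom nj^4x^n$. The \emph{thirteen series} are
$$
F_1,\ F_2,\ F_3,\ F_4,\ F_5,\ G_5,\ F_{6a},\ F_{6b},\ F_{6c},\ G_{6a},\ G_{6b},\ G_{6c},\ H.
$$

A \emph{term} is a pair $(\Phi,x)$, where $\Phi$ is one of the thirteen series and the \emph{argument} $x$ is a branch of a nonconstant algebraic function of $p$ that vanishes at $p=0$. A \emph{family} is a finite nonempty set of terms, any two of which satisfy \eqref{trans} with some algebraic $r$. So a family of $n$ terms is a list of $n$ equal functions in which no series is repeated with the same argument. Two families are \emph{equivalent} if one becomes the other when $p$ is replaced by a nonconstant algebraic function vanishing at $0$.

The \emph{genus} of a family is the genus of the field generated over $\mathbb C$ by its arguments. By L\"uroth's theorem, a family with rational arguments has genus zero.

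As usual, $\varphi$ is Euler's function and $\omega(N)$ is the number of primes dividing $N$. The letter $\nu$ always denotes a prime. The index and the number of cusps of $\Gamma_0(N)$ are
$$
\psi(N)=N\prod_{\nu\mid N}\Bigl(1+\frac1\nu\Bigr),\qquad c(N)=\sum_{d\mid N}\varphi\bigl(\gcd(d,N/d)\bigr).
$$
We write $q=e^{2\pi i\tau}$ and $\eta_m=q^{m/24}\prod_{n\ge1}(1-q^{mn})$.

\section{Results: Part 1}\label{s3}

Put $y=1+x$, $z=1-8x$ and
\begin{align*}
a_1&=(1+4x)(1+228x+48x^2+64x^3),& a_5&=1+20x-8x^2,\\
a_2&=(1-2x)(1-6x+228x^2-8x^3),& a_6&=1-4x-8x^2,\\
a_3&=(1+4x)(1-12x+48x^2+64x^3),& a_7&=1-16x-8x^2,\\
a_4&=(1-2x)(1-6x-12x^2-8x^3),& a_8&=1+2x-8x^2.
\end{align*}
Define sixteen functions of $x$ by
\begin{align*}
A_1&=\frac1{a_1^{1/2}}F_1\Bigl(\frac{xy^3z^6}{a_1^3}\Bigr),&
A_2&=\frac1{a_2^{1/2}}F_1\Bigl(\frac{x^2y^6z^3}{a_2^3}\Bigr),\\
A_3&=\frac1{a_5}F_2\Bigl(\frac{xy^3z^3}{a_5^4}\Bigr),&
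A_4&=\frac1{(1+4x)^2}F_3\Bigl(\frac{xyz^2}{(1+4x)^6}\Bigr),\\
A_5&=\frac1{(1-2x)^2}F_3\Bigl(\frac{x^2y^2z}{(1-2x)^6}\Bigr),&
A_6&=\frac1{z^{3/2}}F_4\Bigl(\frac{-xy^3}{z^3}\Bigr),\\
A_7&=\frac1{a_7}F_{6a}\Bigl(\frac{xyz}{a_7^2}\Bigr),&
A_8&=\frac1{a_8}F_{6b}\Bigl(\frac{xyz}{a_8^2}\Bigr),\\
A_9&=\frac1{1+8x^2}F_{6c}\Bigl(\frac{xyz}{(1+8x^2)^2}\Bigr),&
A_{10}&=\frac1yG_{6a}\Bigl(\frac{xz}y\Bigr),\\
A_{11}&=\frac1zG_{6b}\Bigl(\frac{xy}z\Bigr),&
A_{12}&=\frac1{yz}G_{6c}\Bigl(\frac x{yz}\Bigr),\\
A_{13}&=\frac1{a_3^{1/2}}F_1\Bigl(\frac{x^3yz^2}{a_3^3}\Bigr),&
A_{14}&=\frac1{a_4^{1/2}}F_1\Bigl(\frac{x^6y^2z}{a_4^3}\Bigr),\\
A_{15}&=\frac1{a_6}F_2\Bigl(\frac{x^3yz}{a_6^4}\Bigr),&
A_{16}&=\frac1{z^{1/2}}F_4\Bigl(\frac{-x^3y}z\Bigr).
\end{align*}

\begin{Theorem}[List 18]\label{t52}
Near $p=0$ the fifty-two functions
\begin{gather*}
A_j(p^3)\qquad(1\le j\le16),\\
\frac1{(1+2\zeta p+4\zeta^2p^2)^2}\,A_j\biggl(\frac{\zeta p(1-\zeta p+\zeta^2p^2)}{1+2\zeta p+4\zeta^2p^2}\biggr)\qquad(1\le j\le12,\ \zeta^3=1)
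\end{gather*}
are equal, and their terms are distinct.
\end{Theorem}

\section{Results: Part 2}\label{s4}

We call the forty-two functions of \cite[Theorem 3.1]{CZ} \emph{List 12}, and the thirteen functions of \cite[Theorem 5.1]{CZ} \emph{List 10}. Six more lists are needed. Put $w=1-16x$ and
\begin{align*}
b_1&=1+224x+256x^2,& b_2&=1-256x+4096x^2,\\
b_3&=1-16x+256x^2,& b_4&=1-16x+16x^2,\\
c_1&=1+250x+3125x^2,& c_2&=1+22x+125x^2,\qquad c_3=1+10x+5x^2.
\end{align*}
Define
\begin{align*}
B_1&=b_1^{-1/2}F_1(xw^4/b_1^3),& B_2&=b_2^{-1/2}F_1(-xw/b_2^3),\\
B_3&=b_3^{-1/2}F_1(x^2w^2/b_3^3),& B_4&=\frac1{1+16x}F_2\Bigl(\frac{xw^2}{(1+16x)^4}\Bigr),\\
B_5&=\frac1{1-32x}F_2\Bigl(\frac{-xw}{(1-32x)^4}\Bigr),& B_6&=\frac1{1-8x}F_2\Bigl(\frac{x^2w}{(1-8x)^4}\Bigr),\\
B_7&=F_4(xw),& B_8&=w^{-1}F_4(-x/w^2),\\
B_9&=w^{-1/2}F_4(-x^2/w),& B_{10}&=b_4^{-1/2}F_1(x^4w/b_4^3),\\[1ex]
C_1&=c_1^{-1/2}F_1(x/c_1^3),& C_2&=c_2^{-1/2}F_5(x/c_2),\\
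C_3&=G_5(x),& C_4&=c_3^{-1/2}F_1(x^5/c_3^3).
\end{align*}

\begin{Theorem}\label{tother}
In each of the following lists, the functions are equal near $p=0$ and their terms are distinct.

\smallskip\noindent
List $16$, twenty-eight functions: $B_j(p^4)$ for $1\le j\le10$, and
$$
\frac1{(1+2\zeta p)^4}\,B_j\biggl(\frac{\zeta p(1+4\zeta^2p^2)}{(1+2\zeta p)^4}\biggr)\qquad(1\le j\le9,\ \zeta\in\{1,i\}).
$$
List $25$, nineteen functions: with $b=1-11p^5-p^{10}$, the functions $b^{-1}C_j(p^5/b)$ for $1\le j\le4$, and
$$
\frac1{(1-\zeta p-\zeta^2p^2)^5}\,C_j\biggl(\frac{\zeta p\,b}{(1-\zeta p-\zeta^2p^2)^6}\biggr)\qquad(1\le j\le3,\ \zeta^5=1).
$$
Lists $7$ and $13$, two functions each:
$$
u^{-1/2}F_1\Bigl(\frac p{e\,u^3}\Bigr)=v^{-1/2}F_1\Bigl(\frac{p^n}{e\,v^3}\Bigr).
$$
For $n=7$ take $e=1+13p+49p^2$, $u=1+245p+2401p^2$ and $v=1+5p+p^2$. For $n=13$ take $e=1+5p+13p^2$ and
$$
u=1+247p+3380p^2+15379p^3+28561p^4,\quad v=1+7p+20p^2+19p^3+p^4.
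$$
List $15$, two functions:
$$
\frac1{1+9p+27p^2}F_5\Bigl(\frac p{(1+9p+27p^2)^2}\Bigr)=\frac1{1+3p+3p^2}F_5\Bigl(\frac{p^3}{(1+3p+3p^2)^2}\Bigr).
$$
List $21$, two functions: with $e=1+p+7p^2$,
$$
\frac1{(1+7p)^2}F_3\Bigl(\frac p{e(1+7p)^6}\Bigr)=\frac1{(1+p)^2}F_3\Bigl(\frac{p^7}{e(1+p)^6}\Bigr).
$$
\end{Theorem}

\section{Results: Part 3}\label{s5}

\begin{Theorem}\label{tclass}
Every family of genus zero is equivalent to a subset of one of the nine lists in Table~\textup{\ref{tab1}}. None of the nine is equivalent to a subset of another.
\end{Theorem}

\begin{table}[ht]
\caption{Numbers of terms in the nine lists}\label{tab1}
\begin{tabular}{|c|cccccccc|c|}
\hline
List&$F_1$&$F_2$&$F_3$&$F_4$&$F_5$&$G_5$&level 6&$H$&total\\ \hline
18&10&5&8&5&&&24&&52\\
12&8&6&4&6&&&18&&42\\
16&10&9&&9&&&&&28\\
25&7&&&&6&6&&&19\\
10&4&2&&2&2&2&&1&13\\
7&2&&&&&&&&2\\
13&2&&&&&&&&2\\
15&&&&&2&&&&2\\
21&&&2&&&&&&2\\ \hline
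\end{tabular}
\end{table}

\begin{Corollary}\label{cmax}
A family with arguments in $\mathbb C(p)$ has at most $52$ terms, with equality only if it is equivalent to List $18$. A family with arguments in $\mathbb R(p)$ has at most $42$ terms, with equality only if it is equivalent to List $12$. If only $F_1,\dots,F_4$ are allowed, the two maxima are $28$ and $24$.
\end{Corollary}

Now let the arguments be algebraic. For positive integers $M,N$ and a prime $\nu$, put $r=\ord_\nu M$, $n=\ord_\nu N$ and
\begin{equation}\label{vnu}
v_\nu=\frac{(\nu+1)\nu^r-2}{\nu-1}+n\nu^r,\qquad \epsilon_\nu=1-\frac1{v_\nu},\qquad V=\prod_\nu v_\nu.
\end{equation}
Let $\kappa(M)$ be the number of solutions of $a^2\equiv1\pmod M$, and set
\begin{gather}
S(M,N)=V\,(1+2\epsilon_2+\epsilon_3+2\epsilon_5+6\epsilon_2\epsilon_3+\epsilon_2\epsilon_5),\label{S}\\
\mu(M,N)=\frac{\psi(M^2N)\varphi(M)}{\kappa(M)},\qquad c(M,N)=\frac{\mu(M,N)\,c(N)}{M\psi(N)}.\label{muc}
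\end{gather}
Let $g(1,N)$ be the genus of $X_0(N)$, and let
$$
g(M,N)=1+\frac{\mu(M,N)}{12}-\frac{c(M,N)}2\qquad(M\ge2).
$$

\begin{Theorem}\label{tgenus}
For every $g\ge0$, the largest number of terms in a family of genus at most $g$ is
$$
\mathcal S(g)=\max\{S(M,N): g(M,N)\le g\}.
$$
In particular $\mathcal S(0)=52$ and $\mathcal S(1)=138$.
\end{Theorem}

\begin{Theorem}\label{tgrowth}
Let $k=k(g)$ be the largest integer such that the product of the first $k$ primes is at most $(2^kg)^{1/3}$. For large $g$,
$$
\mathcal S(g)\asymp(2^kg)^{1/3}(\log\log g)^2,
$$
with absolute constants. In particular $\mathcal S(g)=g^{1/3+o(1)}$. The same estimate holds for the largest family whose arguments generate an extension of $\mathbb C(p)$ of degree at most $g$.
\end{Theorem}

\section{Proofs of Theorems \ref{t52} and \ref{tother}}\label{s6}

In every list, two arguments of the same series have different leading terms at $p=0$. So the terms are distinct, and only the equalities need proof.

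\begin{proof}[Proof of Theorem \textup{\ref{t52}}]
Under $x=p(1-2p)$ we have $y=(1-p)(1+2p)$ and $z=(1-4p)^2$. The functions $A_1,\dots,A_{16}$ then become the entries $(3.m)$ of \cite{CZ} with
$$
m=1,2,9,15,16,21,25,28,31,34,37,40,3,5,11,22.
$$
So they are equal, and by \eqref{clausen} their common value is $f_{6c}(x)^2$. Put $u=1+2p+4p^2$ and $\xi=p(1-p+p^2)/u$. It is enough to prove
\begin{equation}\label{cubic}
f_{6c}(p^3)=u^{-1}f_{6c}(\xi),
\end{equation}
because the left side does not change when $p$ is replaced by $\zeta p$. Identity \eqref{cubic} is a form of the cubic modular equation of level $6$ in \cite{maier}; here is a direct check.

The recurrence for $t(n)$ gives $(Qf_{6c}')'=(2+8x)f_{6c}$, where $Q=x(1+x)(1-8x)$. We have
$$
1+\xi=\frac{(1+p)^3}u,\qquad1-8\xi=\frac{(1-2p)^3}u,\qquad\xi'=\frac{(1+p)^2(1-2p)^2}{u^2}.
$$
Hence $Q(\xi)/\xi'=P/u^2$ with $P=p(1+p^3)(1-8p^3)$. It follows that $Y=f_{6c}(\xi)/u$ satisfies
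$$
(PY')'=\bigl(u^2\xi'(2+8\xi)-u(Pu'/u^2)'\bigr)Y=18p^2(1+4p^3)Y.
$$
So does $f_{6c}(p^3)$. This equation has only one power series solution with constant term $1$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{tother}}]
\emph{List $16$.} Put $\Delta=(1-2p)(1+2p)^3$ and $x=p(1-p)^3/\Delta$, so that $w=(1-4p)^3/\Delta$. The functions $B_j/\Delta$ become the entries $(3.m)$ of \cite{CZ} with $m=1,7,2,9,13,10,19,21,23,4$. Hence every $B_j(x)$ equals $B_7(x)=f_4(x)^2$. Landen's transformation $f_4(x^2)=(1+4x)^{-1}f_4(x/(1+4x)^2)$, applied with $x=p^2$ and then with $x=p/(1+4p^2)$, gives
$$
f_4(p^4)=\frac1{(1+2p)^2}f_4\Bigl(\frac{p(1+4p^2)}{(1+2p)^4}\Bigr).
$$
Now replace $p$ by $\zeta p$.

\emph{List $25$.} Put $\Delta=(1+p)(1-4p)^2$ and $x=p/\Delta$. The functions $C_j/\Delta$ become the entries $(5.1)$, $(5.9)$, $(5.11)$, $(5.3)$ of \cite{CZ}. Hence every $C_j(x)$ equals $G_5(x)$. Next let $p$ be the Rogers--Ramanujan continued fraction at $q^5$, and let $a=1-p-p^2$. We use the standard identities \cite{book}
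$$
a=p\,\frac{\eta_1}{\eta_{25}},\qquad b=p^5\,\frac{\eta_5^6}{\eta_{25}^6},\qquad G_5\Bigl(\frac{\eta_5^6}{\eta_1^6}\Bigr)=\frac{\eta_1^5}{\eta_5}.
$$
They show that $a^{-5}G_5(pb/a^6)$ and $b^{-1}G_5(p^5/b)$ both equal $\eta_{25}^5/(p^5\eta_5)$. Again replace $p$ by $\zeta p$.

\emph{Lists $7,13,15,21$.} Take, respectively, $(\Phi,n)=(F_1,7)$, $(F_1,13)$, $(F_5,3)$, $(F_3,7)$ and
$$
p=\frac{\eta_7^4}{\eta_1^4},\qquad\frac{\eta_{13}^2}{\eta_1^2},\qquad\frac{\eta_3^2\eta_{15}^2}{\eta_1^2\eta_5^2},\qquad\frac{\eta_7\eta_{21}}{\eta_1\eta_3}.
$$
These are Hauptmoduls for $\Gamma_0(7)$, $\Gamma_0(13)$, $\Gamma_0(15)+5$ and $\Gamma_0(21)+3$ \cite{CN}. Each group has two cusps, at $p=0$ and $p=\infty$. Let $X=X_\Phi$ be as in Table~\ref{tab2} below. Then $p/X(\tau)$ and $p^n/X(n\tau)$ are polynomials in $p$ of degree $n+1$, so they are determined by the first $n+2$ terms of their $q$-expansions. The result is that $X(\tau)$ and $X(n\tau)$ are the two stated arguments. (For $F_1$ these are Klein's formulas; see \cite{maier}.) The multipliers follow on dividing the values at $\tau$ and $n\tau$ of
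$$
F_1(X)=\frac{\eta_1^4}{X^{1/6}},\qquad F_3(X)=\frac{\eta_1^2\eta_3^2}{X^{1/3}},\qquad F_5(X)=\frac{\eta_1^2\eta_5^2}{X^{1/2}};
$$
for these parametrizations see \cite{CC,book}.
\end{proof}

\section{Modular origins}\label{s7}

Let $\cG=\mathrm{PGL}_2^+(\mathbb Q)$, and let $\cG_\infty$ be its subgroup of maps $\tau\mapsto a\tau+b$. For $\gamma\in\cG$ let $\delta(\gamma)$ be the squarefree part of the determinant. This is a homomorphism to the positive rationals modulo squares. If $W$ is a group of squarefree exact divisors of $N$, then $\Gamma_0(N)+W$ is generated by $\Gamma_0(N)$ and the Atkin--Lehner involutions $w_\delta$, $\delta\in W$. Put
$$
t_2=\frac{\eta_2^{24}}{\eta_1^{24}},\quad t_3=\frac{\eta_3^{12}}{\eta_1^{12}},\quad t_5=\frac{\eta_5^6}{\eta_1^6},\quad t_6=\frac{\eta_1^3\eta_6^9}{\eta_2^3\eta_3^9},\quad t_{10}=\frac{\eta_1\eta_{10}^5}{\eta_2\eta_5^5}.
$$

\begin{table}[ht]
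\caption{Modular parametrizations}\label{tab2}
\begin{tabular}{|c|c|c|l|}
\hline
$\Phi$&$m_\Phi$&$W_\Phi$&$X_\Phi$\\ \hline
$F_1$&1&$1$&$1/j$\\
$F_2$&2&$\langle2\rangle$&$t_2/(1+64t_2)^2$\\
$F_3$&3&$\langle3\rangle$&$t_3/(1+27t_3)^2$\\
$F_4$&2&$1$&$-t_2$\\
$F_5$&5&$\langle5\rangle$&$t_5/(1+22t_5+125t_5^2)$\\
$G_5$&5&$1$&$t_5$\\
$F_{6a},F_{6b},F_{6c}$&6&$\langle2,3\rangle$&arguments in $A_7,A_8,A_9$ at $x=t_6$\\
$G_{6a},G_{6b},G_{6c}$&6&$\langle6\rangle,\langle3\rangle,\langle2\rangle$&arguments in $A_{10},A_{11},A_{12}$ at $x=t_6$\\
$H$&10&$\langle2,5\rangle$&$t_{10}(1+t_{10})(1-4t_{10})/(1+4t_{10}^2)^2$\\ \hline
\end{tabular}
\end{table}

\begin{Lemma}\label{lparam}
For each $\Phi$ in Table~\textup{\ref{tab2}}, the function $X_\Phi=\pm q+O(q^2)$ is a Hauptmodul for $\Gamma_\Phi=\Gamma_0(m_\Phi)+W_\Phi$. Moreover $\Phi(X_\Phi)$ is $\d X_\Phi/\d\tau$ times an algebraic function of $X_\Phi$.
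\end{Lemma}

\begin{proof}
The parametrizations are known; see \cite{CC,ChZ,book} and \cite[Section 7]{CZ}, and \cite{CN} for the groups. For $F_4$ we have replaced $q$ by $-q$ in the usual one. In each case $\Phi(X_\Phi)^2$ is a modular form of weight four, which gives the last assertion.
\end{proof}

Part (ii) of the next lemma is a rigidity statement of a familiar kind; compare \cite{CFN}. We give a short proof by monodromy.

\begin{Lemma}\label{lrigid}
\textup{(i)} Any finite set of pairs $(\Phi_i,X_{\Phi_i}\circ h_i)$ with $h_i\in\cG_\infty$ is a family in the parameter $p=1/j(\tau)$.

\textup{(ii)} Every family is equivalent to one of this form.

\textup{(iii)} Its arguments generate the field of modular functions for
$$
\Gamma=\bigcap_ih_i^{-1}\Gamma_{\Phi_i}h_i.
$$
\end{Lemma}

\begin{proof}
(i) All the groups involved are commensurable with $\PSL$, so the arguments are algebraic in $p$. By Lemma~\ref{lparam}, each $\Phi_i(X_{\Phi_i}\circ h_i)$ is an algebraic multiple of $\d p/\d\tau$.

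(ii) Take two terms $(\Phi,x)$ and $(\Psi,y)$. Near $p=0$ write $x=X_\Phi(\tau)$ and $y=X_\Psi(\sigma)$, with $\tau$ and $\sigma$ near $i\infty$. By \eqref{trans} and Lemma~\ref{lparam}, $\rho=\d\sigma/\d\tau$ is algebraic in $p$. From the Riemann surface of $\mathbb C(x,y,\rho)$ remove the finitely many points where $x$ or $y$ takes a value belonging to a cusp or an elliptic point. On what remains, $\tau$ and $\sigma$ continue along every path. A loop replaces them by $\gamma\tau$ and $\gamma'\sigma$, with $\gamma\in\Gamma_\Phi$ and $\gamma'\in\Gamma_\Psi$.

Since $x$ has finite degree, the elements $\gamma$ form a subgroup of finite index in $\Gamma_\Phi$. This remains true if we keep only the loops with $\gamma,\gamma'\in\PSL$. Choose such a loop for which the bottom row $(c,d)$ of $\gamma$ has $c\ne0$, and let $(c',d')$ be the bottom row of $\gamma'$. As $\rho$ is single-valued,
$$
(c'\sigma+d')^2=(c\tau+d)^2.
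$$
So $c'\ne0$ and $\sigma=a\tau+b$ with $a,b\in\mathbb Q$. Both points lie in the upper half plane, so $a>0$.

(iii) The arguments are modular functions for $\Gamma$. If they take the same values at $\tau$ and $\tau'$, then $\tau'=\gamma_i\tau$ with $\gamma_i\in h_i^{-1}\Gamma_{\Phi_i}h_i$ for each $i$. Unless $\tau$ is quadratic over $\mathbb Q$, the $\gamma_i$ coincide and so lie in $\Gamma$. Thus the arguments separate generic points of the modular curve.
\end{proof}

From now on families are taken in this form, and $\Gamma$ is called the \emph{group} of the family. The substitution $\tau\mapsto h\tau$, with $h\in\cG_\infty$, gives an equivalent family.

To count terms we use Conway's description of such groups by lattices \cite{conway}. Let $T_\nu$ be the $(\nu+1)$-regular tree of homothety classes of $\mathbb Z_\nu$-lattices in $\mathbb Q_\nu^2$ \cite{serre}. An \emph{$N$-box} is a choice of a path of length $\ord_\nu N$ in each $T_\nu$, equal to the vertex $[\mathbb Z_\nu^2]$ for almost all $\nu$. The standard $N$-box joins $\mathbb Z\oplus\mathbb Z$ to $\mathbb Z\oplus N\mathbb Z$. We need three standard facts.
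\begin{itemize}
\item An element $\gamma\in\cG$ moves the vertices of $T_\nu$ through odd distances if $\nu\mid\delta(\gamma)$, and through even distances otherwise.
\item The group $\cG$ is transitive on $N$-boxes, and the pointwise stabilizer of the standard one is $\Gamma_0(N)$.
\item For squarefree $N$, the setwise stabilizer is $\Gamma_0(N)$ extended by all its Atkin--Lehner involutions. This group has a single cusp, of width $1$. So $\cG_\infty$ is already transitive on $N$-boxes, and the stabilizer in $\cG_\infty$ of the standard one is generated by $\tau\mapsto\tau+1$.
\end{itemize}
To the term $(\Phi,X_\Phi\circ h)$ we attach the image under $h^{-1}$ of the standard $m_\Phi$-box. By the third fact, \emph{the terms with series $\Phi$ correspond bijectively to the $m_\Phi$-boxes}. An element $\gamma\in\cG$ leaves the argument invariant if and only if it preserves the box and $\delta(\gamma)\in W_\Phi$.

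Let the \emph{region} $R(M,N)$ consist, in each $T_\nu$, of the subtree within distance $\ord_\nu M$ of the standard $N$-box. This subtree has diameter $\ord_\nu(M^2N)$. It has $v_\nu$ vertices and $v_\nu-1$ edges, with $v_\nu$ as in \eqref{vnu}. So the number of terms with series $\Phi$ whose box lies in $R(M,N)$ is $V\prod_{\nu\mid m_\Phi}\epsilon_\nu$. The sum over the thirteen series is $S(M,N)$.

\begin{Lemma}\label{lgroup}
The pointwise stabilizer of $R(M,N)$ is
$$
\Gamma(M,N)=\Bigl\{\pm\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\PSL: M\mid b,\ MN\mid c,\ M\mid a-d\Bigr\}.
$$
It has index $\mu(M,N)$ and genus $g(M,N)$, and it has $c(M,N)$ cusps. It is conjugate in $\cG$ to a subgroup of $\Gamma_0(M^2N)$, and to the whole of that group if $M\mid24$.
\end{Lemma}

\begin{proof}
An automorphism of a lattice $\Lambda$ fixes the ball of radius $r$ about $[\Lambda]$ exactly when it is scalar on $\Lambda/\nu^r\Lambda$. This gives the congruences. Conjugation by $\tau\mapsto M\tau$ turns the group into the subgroup $a^2\equiv1\pmod M$ of $\Gamma_0(M^2N)$. This gives the index and the last assertion.

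Let $\mathcal O$ be the ring of integer matrices with $N\mid c$. Then $\Gamma(M,N)$ consists of the elements of $\Gamma_0(N)$ that lie in $\mathbb Z+M\mathcal O$. The stabilizer of a cusp in $\Gamma_0(N)$ is generated by $1+U$, where $U$ is nilpotent and primitive in $\mathcal O$. Such a $U$ is not scalar modulo $\nu\mathcal O$ for any $\nu$. Hence $1+kU\in\Gamma(M,N)$ if and only if $M\mid k$. So every cusp has ramification index $M$ over $X_0(N)$, and there are $c(M,N)$ cusps.

If $M\ge3$, the congruences give $M^2\mid(a+d)^2-4$, so there are no elliptic elements. The same holds for $M=2$, as $\Gamma(2,N)\subset\Gamma(2)$. The genus formula follows.
\end{proof}

\begin{Lemma}\label{lstruct}
Let $\Gamma$ be the group of a family, let $W=\delta(\Gamma)$, and let $L$ be the product of the primes that divide elements of $W$. There are $M,N$ prime to $L$ and a $\cG$-translate $R$ of $R(M,LN)$ with the following properties, where $D=M^2N$.

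\textup{(i)} The box of every term of the family lies in $R$.

\textup{(ii)} The kernel of $\delta$ on $\Gamma$ is conjugate to $\Gamma(M,LN)$, and $\Gamma$ is conjugate to a subgroup of $\Gamma_0(LD)+W$. Every element of $W$ is a square modulo $M$.

\textup{(iii)} The family has at most $S_W(M,N)$ terms. Here $S_W=S$ if $W$ is trivial, and otherwise, in the notation \eqref{vnu},
$$
\begin{array}{c|cccccc}
W&\langle2\rangle&\langle3\rangle&\langle5\rangle&\langle6\rangle&\langle2,3\rangle&\langle10\rangle,\ \langle2,5\rangle\\ \hline
S_W/V&1+4\epsilon_3+\epsilon_5&1+4\epsilon_2&1+\epsilon_2&4&3&1
\end{array}
$$
\end{Lemma}

\begin{proof}
The group $\Gamma$ preserves the box of each term. If $\nu\mid L$, some element of $\Gamma$ reverses an edge of $T_\nu$. That element fixes no vertex and preserves no other edge. Let $R_\nu$ be this edge.

If $\nu\nmid L$, then $\Gamma$ fixes both ends of any edge that it preserves. Let $R_\nu$ be the nonempty subtree fixed by $\Gamma$. If $\Gamma\cap\PSL$ fixes a sublattice of $\mathbb Z^2$ with cyclic quotient of order $m$, its index is at least $\psi(m)$. So each $R_\nu$ is finite, and almost all of them are the standard vertex.

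We claim that $R_\nu$ is the neighbourhood of some radius of a path. This fact is due to Tu \cite{tu} and Arenas-Carmona \cite{AC}; we include a proof. Represent each $\gamma\in\Gamma$ by a matrix whose determinant is a $\nu$-adic unit. Let $r$ be the largest radius of a ball in $R_\nu$, and let $[\Lambda_0]$ be the centre of such a ball. Write $\gamma=s_\gamma+\nu^r\gamma^*$ with $s_\gamma\in\mathbb Z$ and $\gamma^*\Lambda_0\subset\Lambda_0$.

Let $P\subset R_\nu$ be the subtree of lattices stable under all the $\gamma^*$. If a vertex of $P$ had three neighbours in $P$, every $\gamma^*$ would be scalar modulo $\nu$ there, and $R_\nu$ would contain a ball of radius $r+1$. So $P$ is a path. Now $\gamma$ fixes $[\Lambda]$ if and only if $\nu^r\gamma^*\Lambda\subset\Lambda$. This holds if and only if $[\Lambda]$ is within distance $r$ of a $\gamma^*$-stable lattice; for the forward implication take $\Lambda+\gamma^*\Lambda$. The subtrees of $\gamma^*$-stable lattices all contain $[\Lambda_0]$. Hence the intersection of their $r$-neighbourhoods is the $r$-neighbourhood of $P$, which proves the claim.

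The radii and the path lengths define $M$ and $N$, and (i) follows.

The kernel of $\delta$ on $\Gamma$ fixes $R$ pointwise. Conversely, an element of $\cG$ that fixes $R$ pointwise has $\delta=1$ and preserves every box of the family, so it lies in $\Gamma$. Choosing a longest path in each $R_\nu$ gives an $LD$-box that $\Gamma$ preserves, pointwise away from $L$. This gives the inclusion in a conjugate of $\Gamma_0(LD)+W$. For $\nu^r\,\|\,M$, each $\gamma$ is scalar modulo $\nu^r$ on $\Lambda_0$, so $\delta(\gamma)$ is a square modulo $M$. This proves (ii).

A series $\Phi$ can occur only if $W\subset W_\Phi$. It then occurs at most $V\prod_{\nu\mid m_\Phi/L}\epsilon_\nu$ times. Summing over Table~\ref{tab2} gives (iii).
\end{proof}

\section{The nine lists}\label{s8}

The curve $X_0(N)$ has genus zero exactly when $N$ divides one of
\begin{equation}\label{g0}
7,\ 10,\ 12,\ 13,\ 16,\ 18,\ 25.
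\end{equation}
It has genus one exactly for $N=11,14,15,17,19,20,21,24,27,32,36,49$. Ogg \cite{ogg} determined the hyperelliptic $X_0(N)$ of genus at least two, together with their hyperelliptic involutions. We use only the consequence that this involution is never $w_2$, $w_3$ or $w_5$.

For squarefree $L$ prime to $D$, let $g_L(D)$ be the genus of the quotient of $X_0(LD)$ by all $w_\nu$ with $\nu\mid L$.

\begin{Lemma}\label{lAL}
\textup{(i)} If $L'\mid L$, then $g_L(D)\ge g_{L'}(D)$.

\textup{(ii)} Suppose $L\in\{1,2,3,5,6,10\}$ and $g_L(D)=0$. Then $X_0(LD)$ has genus zero, or $(L,D)$ is $(5,3)$ or $(3,7)$.
\end{Lemma}

\begin{proof}
(i) For $\nu\nmid L'D$, the map $f(\tau)\mapsto f(\tau)+\nu f(\nu\tau)$ embeds the cusp forms of weight two for the pair $(L',D)$ in those for $(\nu L',D)$.

(ii) We may assume $L>1$ and $D>1$. A fixed point of $w_\delta$ on $X_0(N)$ comes from an elliptic integer matrix with determinant $\delta$ and trace divisible by $\delta$, which is triangular modulo $N/\delta$. So $x^2+\delta$, or $x^2\pm\delta x+\delta$ when $\delta\in\{2,3\}$, has a root modulo $N/\delta$.

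Let $L$ be prime. By Ogg's theorem $X_0(LD)$ has genus at most one. If the genus is one, then $w_L$ has a fixed point. The criterion above excludes $(L,D)=(2,7)$, $(3,5)$, $(3,8)$ and $(5,4)$, and only $(5,3)$ and $(3,7)$ are left. Thus $D\in\{3,5,9\}$ for $L=2$, $D\in\{2,4,7\}$ for $L=3$, and $D\in\{2,3\}$ for $L=5$.

By (i), the case $L=6$ is now impossible, and $L=10$ forces $D=3$. The curve $X_0(30)$ has genus $3$. On it $w_2$ and $w_{10}$ have no fixed points, by the criterion, and $w_5$ has at most $8$. The Riemann--Hurwitz formula gives $4\le4(2g_{10}(3)-2)+8$, so $g_{10}(3)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{tclass}}]
Write each $n$ in \eqref{g0} as $M_n^2N_n$ with $N_n$ squarefree. Let $\mathcal F_n$ be the family of all terms whose boxes lie in $R(M_n,N_n)$. Let $\mathcal F_{15}$ consist of the two $F_5$-terms in $R(1,15)$, and $\mathcal F_{21}$ of the two $F_3$-terms in $R(1,21)$. By the count before Lemma~\ref{lgroup}, the numbers of terms in these nine families are those of Table~\ref{tab1}.

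Take a family of genus zero, with $L,D,R$ as in Lemma~\ref{lstruct}. Then $g_L(D)=0$, and Lemma~\ref{lAL} applies. Suppose first that $LD$ divides a number $n$ in \eqref{g0}. The tree $R_\nu$ has diameter $\ord_\nu(LD)\le\ord_\nu n$. A tree of diameter at most $2r$ lies within distance $r$ of a vertex, and one of diameter at most $2r+1$ lies within distance $r$ of an edge. So $R$ lies in a translate of $R(M_n,N_n)$. Since $\cG_\infty$ is transitive on $N_n$-boxes, the family is equivalent to a subset of $\mathcal F_n$.

Otherwise $(L,D)=(5,3)$ or $(3,7)$, and $R$ is a $15$-box or a $21$-box. The only series $\Phi$ with $L\in W_\Phi$ and $m_\Phi\mid LD$ is $F_5$, respectively $F_3$. By transitivity again, the family is equivalent to a subset of $\mathcal F_{15}$ or $\mathcal F_{21}$.

It remains to identify $\mathcal F_n$ with List $n$. The list has genus zero, so it is equivalent to a subset of some $\mathcal F_{n'}$. It contains two terms with the same series $\Phi$ whose arguments vanish to orders $1$ and $k=n/m_\Phi$. Here $\Phi=F_5$ for $n=15$, $\Phi=F_3$ for $n=21$, and $\Phi=F_1$ otherwise. By Lemma~\ref{lrigid} these arguments are $X_\Phi(\tau)$ and $X_\Phi(k\tau+b)$. The primitive integer matrix of $\tau\mapsto k\tau+b$ has determinant divisible by $k$. So for $\nu\mid k$ the two boxes are at distance at least $\ord_\nu k$ in $T_\nu$, and therefore $n\mid n'$.

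The only proper divisibility among the nine numbers is $7\mid21$, and $\mathcal F_{21}$ has no $F_1$-terms. Hence $n'=n$. List $n$ and $\mathcal F_n$ have the same size, so they are equivalent. The same argument shows that no list is equivalent to a subset of another.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cmax}}]
The statements over $\mathbb C$ can be read from Table~\ref{tab1}. If two arguments lie in $\mathbb R(p)$ and their ratio has a finite limit at $p=0$, then this limit is real. The limit is unchanged by a change of parameter.

List 18 contains twelve triples indexed by $\zeta$, and within a triple the limits are nonreal cube roots of unity. So a real family uses at most one term from each triple. It then has at most $52-24=28$ terms, of which at most $28-12=16$ involve $F_1,\dots,F_4$. List 16 contains three quadruples with leading terms $\pm p,\pm ip$, so a real family uses at most $22$ of its terms. List 12 has real coefficients and $42$ terms, of which $24$ involve $F_1,\dots,F_4$. The other lists are too short to matter.
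\end{proof}

\section{Arguments of higher genus}\label{s9}

We first show that Atkin--Lehner involutions never increase the maximum.

\begin{Lemma}\label{lreduce}
In the notation of Lemma~\textup{\ref{lstruct}}, let $\Gamma$ have genus $g$ and let $W$ be nontrivial. Then there are $M',N'$ with $g(M',N')\le g$ and $S(M',N')\ge S_W(M,N)$.
\end{Lemma}

\begin{proof}
Parabolic elements have $\delta=1$. So Lemma~\ref{lstruct}(ii) and the Gauss--Bonnet formula give
\begin{equation}\label{GB}
2g-2=\frac1{|W|}\Bigl(\frac{\mu(M,LN)}6-c(M,LN)\Bigr)-\sum\Bigl(1-\frac1o\Bigr),
\end{equation}
where the sum is over the elliptic points of $\Gamma$ and $o$ is the order. Note that the functions in \eqref{muc} factor over the primes.

If $M\ge3$ there are no elliptic points. Indeed, an element with determinant $\delta\in W$ and trace $t$ has $M^2\mid t^2-4\delta$. If it is elliptic, then $t^2/\delta\in\{0,1,2,3\}$. As $\delta$ is prime to $M$, this forces $M\le2$.

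\emph{Step 1: $g\ge g(M,N)$.} For $M\le2$ we have $g\ge g_L(D)\ge g_1(D)=g(M,N)$, by Lemmas~\ref{lAL}(i) and~\ref{lgroup}. For $M\ge3$, write $\mu=\mu(M,N)$ and $c=c(M,N)\le\mu/3$. Then
$$
2g-2=\frac{\psi(L)\mu/6-2^{\omega(L)}c}{|W|}.
$$
This is at least $\mu/6-c$ if $|W|=2^{\omega(L)}$. Otherwise $|W|=2$ and $L\in\{6,10\}$, and it is at least $\mu-2c\ge\mu/6-c$.

If $5\mid L$ or $6\nmid LD$, then $S_W(M,N)\le S(M,N)$ and the lemma is proved. So assume that $L\mid6$ and $6\mid LD$.

\emph{Step 2: elliptic points.} Let $M_0,N_0$ be the parts of $M,N$ prime to $6$. Let $\mu_0,c_0,V_0$ be the quantities \eqref{muc} and \eqref{vnu} for $(M_0,N_0)$, and let $K$ be the part of $LD$ composed of the primes $2$ and $3$. Since $2$ is not a square modulo $3$ and $3$ is not a square modulo $4$, we have $M/M_0\le2$. As $\Gamma_0(6)$ is torsion-free, all elliptic points of $\Gamma$ have order two. If their number is $e$, then \eqref{GB} becomes
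\begin{equation}\label{GB2}
2g-2=\frac{\psi(K)\mu_0}{6|W|}-\frac{c(K)c_0}{|W|}-\frac e2.
\end{equation}

If $M_0>1$ then $e=0$. If $M_0=1$, comparison of covolumes shows that $\Gamma$ is conjugate to $\Gamma_0(KN_0)+W$. Hence
$$
e=\frac2{|W|}\sum_{1\ne\delta\in W}\Fix(w_\delta),
$$
where $\Fix$ counts fixed points on $X_0(KN_0)$. A fixed point comes from a matrix of trace $0$ and determinant $\delta$ with an eigenline modulo $KN_0/L$. This requires $8\nmid K$, and that $-\delta$ be a square modulo $N_0$. The point lies above one of the two fixed points of $w_\delta$ on the rational curve $X_0(6)$, or on $X_0(12)$ if $K=12$. By Hensel's lemma it is then determined by a choice of one of two eigenlines modulo each prime dividing $N_0$. Therefore
$$
\Fix(w_\delta)\le2\cdot2^{\omega(N_0)}\le2c_0.
$$

\emph{Step 3: $|W|=4$.} Here $K=6$ and $2g-2=\mu_0/2-c_0-e/2$. Take $(M',N')=(M_0,2N_0)$, so that $S(M',N')\ge4V_0>S_W$. If $\Gamma(M',N')$ has $e'$ elliptic points, then
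$$
2g(M',N')-2=\mu_0/2-2c_0-e'/2.
$$
So we need $e\le2c_0+e'$. This is clear unless $M_0=1$ and all of $-2,-3,-6$ are squares modulo $N_0$. In that case $-1$ is a square too. Then $e'=2^{\omega(N_0)}$, and $e\le3\cdot2^{\omega(N_0)}\le2c_0+e'$.

\emph{Step 4: $|W|=2$.} Here $e\le2c_0$, and $K=3\cdot2^n$ or $K=2\cdot3^n$ with $n\ge1$. Take
$$
(M',N')=\begin{cases}(2M_0,\,2^{n-1}N_0)&\text{if }n\le2,\\(4M_0,\,2^{n-3}N_0)&\text{if }n\ge3.\end{cases}
$$
Then $2g(M',N')-2=2^{n-1}\mu_0-c(2^{n+1})c_0$.

If $K=3\cdot2^n$, then \eqref{GB2} gives $2g-2\ge2^{n-1}\mu_0-(c(2^n)+1)c_0$. Since $c(2^n)<c(2^{n+1})$, we get $g\ge g(M',N')$.

If $K=2\cdot3^n$ with $n\ge2$, it gives $2g-2\ge3^{n-1}\mu_0-(c(3^n)+1)c_0$. As $\mu_0\ge c_0$, it is enough to check that
$$
3^{n-1}-2^{n-1}\ge c(3^n)+1-c(2^{n+1}).
$$
For $n=2$ and $n=3$ this reads $1\ge1$ and $5\ge1$. For $n\ge4$ it follows from $c(3^n)\le2\cdot3^{n/2}\le3^{n-1}-2^{n-1}$.

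Finally we compare the sizes. For $n=1$ we have $S_W\le8V_0$ and $S(M',N')\ge10V_0$. Let $n\ge2$. If $W=\langle3\rangle$, then $v_2\le2n$ and $S_W\le(10n-4)V_0$. If $W=\langle2\rangle$, then $v_3=n+1$ and $S_W\le(6n+2)V_0$. The pair $(M',N')$ has $v_2=4n-2$, so $S(M',N')\ge(12n-8)V_0$. This is at least as large as both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{tgenus}}]
The $S(M,N)$ terms whose boxes lie in $R(M,N)$ form a family with group $\Gamma(M,N)$, hence of genus $g(M,N)$. This gives the lower bound. The upper bound follows from Lemma~\ref{lstruct} if $W$ is trivial, and from Lemmas~\ref{lstruct} and~\ref{lreduce} otherwise.

If $g(M,N)\le1$, then $X_0(M^2N)$ has genus at most one, so $M^2N$ is one of the levels listed at the start of Section~\ref{s8}. In particular the maximum for $g\le1$ is over a short finite set. The largest value of \eqref{S} at the levels of genus zero is $S(3,2)=52$. At the levels of genus one the two largest values are $S(2,6)=68$ and
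$$
S(6,1)=20+30+16+72=138.
$$
Moreover $g(3,2)=0$ and $g(6,1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{tgrowth}}]
Let $P_k$ be the product of the first $k$ primes. The sequence $P_k^3/2^k$ grows by a factor of at least $4$ at each step. So multiplying $g$ by a constant changes $k$ by $O(1)$. By Chebyshev's estimates $k\asymp\log g/\log\log g$. Also $2^{\omega(M)-1}\le\kappa(M)\le2^{\omega(M)+1}$.

\emph{Upper bound.} Under either hypothesis the modular curve of $\Gamma$ has gonality at most $g+1$. For the hypothesis on the degree, we use that gonality does not increase on passing to a subfield. The curve of $\Gamma(M,LN)$ covers that of $\Gamma$ with degree at most $4$. Abramovich \cite{abr} proved that a congruence subgroup of index $\mu$ in $\PSL$ has gonality at least $7\mu/800$. Therefore
$$
M^3N\,2^{-\omega(M)}\ll\mu(M,LN)\ll g.
$$
Since $M\ge P_{\omega(M)}$, it follows that $\omega(M)\le k+O(1)$. The number of divisors of $N$ is $O(N^{1/3})$. So \eqref{vnu} and Mertens' theorem give
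$$
V\ll MN^{1/3}\prod_{\nu\mid M}\frac{\nu+1}{\nu-1}\ll(2^kg)^{1/3}(\log\log g)^2.
$$
The family has at most $13V$ terms.

\emph{Lower bound.} Let $M$ be the largest multiple of $P_k$ not exceeding $(2^kg)^{1/3}$. Then $M\ge\frac12(2^kg)^{1/3}$ and $\mu(M,1)\le M^3/\kappa(M)\le2g$. The $F_1$-terms in $R(M,1)$ form a family of genus at most $2g$, whose arguments generate an extension of $\mathbb C(1/j)$ of degree at most $2g$. Its size is
$$
V\ge M\prod_{\nu\mid M}\Bigl(1+\frac2\nu\Bigr)\gg(2^kg)^{1/3}(\log\log g)^2.
$$
Now replace $g$ by $g/2$.
\end{proof}

\section{Special cases}\label{s10}

Theorem~\ref{tclass} also proves that certain formulas do not exist. For instance, Table~\ref{tab1} shows that no identity \eqref{trans} with rational arguments links $F_3$ to any of $F_5$, $G_5$ or $H$.

We close with the square roots. The twenty-three functions of \cite[Theorem 4.1]{CZ} can be improved to twenty-five, and no further.

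\begin{Corollary}
The largest family with rational arguments formed from the series $f_1,\dots,f_5,f_{6a},f_{6b},f_{6c}$ has twenty-five terms.
\end{Corollary}

\begin{proof}
Use the notation of Section~\ref{s3}. By \eqref{clausen}, the square roots of $A_3$, $A_4$, $A_5$, $A_7$, $A_8$, $A_9$ and $A_{15}$ are
\begin{gather*}
\frac{f_2(xy^3/a_5^2)}{a_5^{1/2}},\qquad\frac{f_3(x/(1+4x)^3)}{1+4x},\qquad\frac{f_3(x^2/(1-2x)^3)}{1-2x},\\
\frac{f_{6a}(x/z)}z,\qquad\frac{f_{6b}(x/y)}y,\qquad f_{6c}(x),\qquad\frac{f_2(x^3y/a_6^2)}{a_6^{1/2}}.
\end{gather*}
So Theorem~\ref{t52} gives $7+3\cdot6=25$ equal functions.

Suppose there were more, with arguments rational in a parameter $t$. Squaring by \eqref{clausen} gives a family of the same size with no $G$-terms. By Theorem~\ref{tclass} it lies in List $n$ with $n\in\{12,16,18\}$. Its group $\Gamma$ contains a conjugate of $\Gamma_0(n)$, and $LD\mid n$. Lemma~\ref{lstruct}(iii) allows at most $21$ terms unless $L=1$ and $D=n$. So $\Gamma$ is conjugate to $\Gamma_0(n)$, which is torsion-free of index at least $24$.

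If an $F_1$-term with argument $X$ occurs, then $\sqrt{1-1728X}\in\mathbb C(t)$. But $X$ has at least eight triple poles on the modular curve of $\Gamma$, so adjoining this root gives a field of positive genus. Hence there are no $F_1$-terms. That leaves at most $25$ terms in List 12 and $18$ terms in List 16.

In List 18, each $F_4$-argument $X$ has degree $12$ in $p$. This equals the index of $\Gamma_0(18)$ in $\Gamma_0(2)$, so $p$ is a Hauptmodul. The poles of $X$ have orders $3,3,3,3$ or $1,1,1,9$. So adjoining $\sqrt{1-64X}$ gives positive genus, whereas an $F_4$-term would put this root in $\mathbb C(t)$. At most $52-12-10-5=25$ terms remain, a contradiction.
\end{proof}

\end{document}
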